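\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large On large deviations of Hardy-Littlewood-P\'olya sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract:}\ Let $n_1<n_2<\dots$ be the products of powers of $r\ge2$ pairwise coprime integers. In the central limit theorem and the law of the iterated logarithm, the sums $S_N=\sum_{k\le N}f(n_kx)$ imitate sums of bounded independent random variables. We determine where this imitation ends and what replaces it, by finding the asymptotics of $\log\PP(S_N\ge\lambda)$ in the whole range between $\sqrt N$ and the maximum of $S_N$. The tails are Gaussian up to an explicit multiple of $N^{r/(2r-1)}$, where a phase transition takes place. Although the summands are bounded, the formula is that of independent variables with heavy tails $\exp(-cz^{1/r})$, and $c$ is determined by an extremal problem for the measures invariant under the semigroup. We also find the tails of the discrepancy on both sides of the transition, and the critical order of the number of terms at which nontrivial solutions begin to dominate the equation $\pm n_{k_1}\pm\dots\pm n_{k_s}=0$.

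\section{Introduction}

Fix $r\ge2$ pairwise coprime integers $q_1,\dots,q_r\ge2$ and list the products $q_1^{y_1}\cdots q_r^{y_r}$, $y_i\ge0$, as $n_1<n_2<\dots$. This is known as a Hardy-Littlewood-P\'olya sequence; the basic example consists of the numbers $2^a3^b$. Counting lattice points in a simplex gives
\begin{equation}\label{kappa}
\log n_N\sim\kappa N^{1/r},\qquad \kappa=(r!\,\log q_1\cdots\log q_r)^{1/r}.
\end{equation}
Let $f$ be a real function with
\begin{equation}\label{fcond}
f(x+1)=f(x),\qquad\int_0^1f(x)\,dx=0,\qquad\var f<\infty,
\end{equation}
where $\var$ is the total variation over a period. We regard $S_N=\sum_{k\le N}f(n_kx)$ as a random variable on $[0,1)$ with Lebesgue measure $\PP$.

A long line of work compares $S_N$ with a sum of bounded i.i.d.\ variables. The strong law of large numbers holds even for integrable $f$ (Marstrand \cite{mar}, Nair \cite{na}). Philipp \cite{ph} proved the law of the iterated logarithm (LIL) for the discrepancy $D_N$ of $(n_kx)_{k\le N}$ mod 1, and Fukuyama and Nakata \cite{fn} obtained its exact form. The central limit theorem (CLT) is due to Fukuyama and Petit \cite{fp}. Aistleitner, Berkes and Tichy \cite{abt} showed that, under a nondegeneracy condition on the variances, the CLT and LIL survive every permutation of $(n_k)$.

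How far into the tails does the analogy extend? For cosine sums with Hadamard gaps, the tails are Gaussian on the logarithmic scale for all deviations $o(N)$, see Aistleitner, Fr\"uhwirth, Hauke and Manskova \cite{afhm}. Arithmetic effects enter only for deviations of order $N$, see Aistleitner, Gantert, Kabluchko, Prochno and Ramanan \cite{agkpr}. For Hardy-Littlewood-P\'olya sequences much less is known. The moment formula of \cite{abt}, which rests on the subspace theorem, is effective for moments of order up to $c(\log N)^{1/7}$. The martingale structure found by Gundy and Varopoulos \cite{gv} leads to upper bounds of the form $\exp(-ct^{2/r})$ at $t$ standard deviations, cf.\ \cite{eg,gi}. Points $x$ with deviations of order $N$ were studied, in terms of Hausdorff dimension, by Fan, Queff\'elec and Queff\'elec \cite{fqq} and Usuki \cite{us}.

In this paper we determine the tails at all scales. The answer involves two quantities,
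$$
\sigma_f^2=\lim_{N\to\infty}\frac1N\,\E S_N^2,\qquad M_f=\max_\mu\int f\,d\mu .
$$
In the second one $f$ is continuous and $\mu$ runs through the probability measures on $\mathbb R/\mathbb Z$ invariant under all the maps $x\mapsto q_ix$. A standard compactness argument shows that $N^{-1}\max_xS_N\to M_f$.

\begin{thm}\label{th1}
Let $f$ be a continuous function satisfying \eqref{fcond}, with $\sigma_f>0$ and $M_f>0$. If $\lambda=\lambda_N$ satisfies $\lambda/\sqrt N\to\infty$ and $\limsup\lambda/N<M_f$, then
\begin{equation}\label{main}
-\log\PP(S_N\ge\lambda)\sim R_N(\lambda):=\min_{0\le z\le\lambda}\left\{\frac{(\lambda-z)^2}{2\sigma_f^2N}+\kappa\Big(\frac z{M_f}\Big)^{1/r}\right\}.
\end{equation}
\end{thm}

Thus the critical scale is $N^{r/(2r-1)}$. For $\lambda$ of smaller order we get the Gaussian rate $\lambda^2/(2\sigma_f^2N)$. For $\lambda$ of larger order we get $\kappa(\lambda/M_f)^{1/r}$, which does not depend on $N$. The right hand side of \eqref{main} is the rate for sums of i.i.d.\ variables with variance $\sigma_f^2$ and tail $\exp(-\kappa(z/M_f)^{1/r})$, see Nagaev \cite{nag} and Brosset, Klein, Lagnoux and Petit \cite{bklp}. In that setting $z$ is the size of one exceptionally large summand. In ours it is the joint contribution of $m\approx z/M_f$ summands, which are all frozen when $x$ is confined to an interval of length $n_m^{-1+o(1)}$.

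If $f\ne0$ is a cosine series with nonnegative coefficients, then $\sigma_f>0$ and $M_f=f(0)$. For example, for $f(x)=\cos2\pi x$ and the numbers $2^a3^b$ we have $R_N(\lambda)=\lambda^2/N$ precisely when
$\lambda\le\frac32(\frac12\log2\log3)^{1/3}N^{2/3}$, while at the other end of the range
$$
\PP(S_N\ge uN)=n_N^{-\sqrt u+o(1)},\qquad0<u<1 .
$$
In particular the rate function is not convex. For general $f$ the evaluation of $M_f$ is tied to Furstenberg's problem on invariant measures, but Theorem \ref{th1} requires no hypothesis on these measures.

For an interval $J\subset[0,1)$ let $f_J=\one_J-|J|$, extended periodically, and put $\Sigma=\sup_J\sigma_{f_J}$. This is the constant in the LIL of \cite{fn}.

\begin{thm}\label{th2}
If $\lambda/\sqrt N\to\infty$ and $\limsup\lambda/N<1$, then
$$
-\log\PP(ND_N\ge\lambda)\sim
\begin{cases}
\lambda^2/(2\Sigma^2N)&\text{if }\ \lambda/N^{r/(2r-1)}\to0,\\
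\kappa\lambda^{1/r}&\text{if }\ \lambda/N^{r/(2r-1)}\to\infty .
\end{cases}
$$
\end{thm}

The method of \cite{abt} derives probabilistic statements from counting solutions of Diophantine equations. We can go in the opposite direction. Let $\mathcal N(N,s)$ be the number of choices of signs and of indices $k_1,\dots,k_s\le N$ for which $\pm n_{k_1}\pm\dots\pm n_{k_s}=0$.

\medskip\noindent
{\bf Corollary.} {\it Let $s=s_N\to\infty$ be even and $s=o(N^{1/r})$. Then
$$
\mathcal N(N,s)^{1/s}\sim
\begin{cases}
(2sN/e)^{1/2}&\text{if }\ s/N^{1/(2r-1)}\to0,\\
2\,\big(rs/(e\kappa)\big)^r&\text{if }\ s/N^{1/(2r-1)}\to\infty .
\end{cases}
$$}

The first expression is the contribution of the solutions whose terms cancel in pairs. Finally, the two regimes of Theorem \ref{th1} persist as an upper bound for arbitrary coefficients.

\begin{thm}\label{th3}
Let $f$ satisfy \eqref{fcond}. There is a constant $C$ such that for all large $N$, all real $|c_k|\le1$ and all $s\ge1$,
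$$
\PP\bigg(\Big|\sum_{k\le N}c_kf(n_kx)\Big|\ge(\log N)^C\Big(\Big(s\sum_{k\le N}c_k^2\Big)^{1/2}+s^r\Big)\bigg)\le e^{-s}.
$$
\end{thm}

Hence for a permutation $\pi$ of $\mathbb N$ with $\log\pi(k)\le k^{o(1)}$, the tails of $\sum_{k\le N}f(n_{\pi(k)}x)$ are at most $3\exp(-N^{-o(1)}\min(\lambda^2/N,\lambda^{1/r}))$. We do not know whether this holds for every permutation.

In Section 2 we split $S_N$, outside a set of very small measure, into a martingale with small increments and a sum over a small product set of exponents. The martingale can be built along any monotone lattice path. In Section 3 a combinatorial lemma selects a path along which the second part is as costly as \eqref{main} demands, and we show that the two costs add. The martingale structure goes back to \cite{gv}. The use of second moments over the fibres of $x\mapsto q_i^bx$ is taken from Host's proof \cite{ho} of Rudolph's theorem \cite{ru}, although neither of their theorems is used.

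\section{A localization principle}

Our Diophantine input is the following special case of Yu's bound \cite{yu} for $p$-adic linear forms in logarithms. For $r=2$ we need it only with $n=1$, where it is elementary.

\begin{lem}\label{yu}
Given a prime $\varpi$ and nonzero integers $\alpha_1,\dots,\alpha_n$, there is a constant $C$ such that
$\operatorname{ord}_\varpi(\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1)\le C\log(2+\max|b_j|)$ for all integers $b_j$ for which the product is not $1$.
\end{lem}

We assume throughout that $N$ is large and, by scaling, that $\var f\le2$. Implied constants may depend on the generators and on parameters declared to be fixed. Unless $f$ is said to be fixed, all estimates are uniform in $f$. Intervals of exponents are intervals of integers, and $\|\cdot\|$ is the $L^2$ norm.

For $y\in\mathbb N_0^r$ put $u_y=\prod q_i^{y_i}$, and let $\Delta_N=\{y:u_y\le n_N\}$. Let $\ell=\lceil C_0\log N\rceil$, let $L$ be the least multiple of $\ell$ exceeding $2\log_2n_N$, and put
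$$
\Lambda=[0,L)^r,\qquad\Lambda_i=\{y\in\Lambda:y_i=0\}.
$$
Thus $L^r\asymp N$. Let $Q$ divide a power of $q_i$. By Lemma \ref{yu}, the numbers $u_y$, $y\in\Lambda_i$, are distinct mod $Q$ as soon as $Q>L^C$. We fix $C_0$ so that $2^\ell>L^{C+r}$. Also, for primes $\varpi\mid q_i$ and $j\ne i$ we have the elementary bound $\operatorname{ord}_\varpi(q_j^e-1)\le\operatorname{ord}_\varpi e+O(1)$, so that
\begin{equation}\label{order}
\text{the multiplicative order of $q_j$ mod $Q$ is $\gg Q$.}
\end{equation}

Let $\F_m$ be the $\sigma$-field of Borel sets with period $1/m$. Conditional expectation with respect to $\F_m$ is given by
$$
E_mg(x)=\frac1m\sum_{j=0}^{m-1}g(x+j/m).
$$
These operators commute, and $E_mE_{m'}=E_{\operatorname{lcm}(m,m')}$. A function $g$ is {\it primitive} if $E_{q_i}g=0$ for all $i$.

An {\it array} is a family $X_y(x)=g_y(u_yx)$, $y\in\Lambda$, where the $g_y$ satisfy \eqref{fcond} and $\var g_y\ll1$. It is primitive if all $g_y$ are. For $B\subset\Lambda$ we write
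$$
X(B)=\sum_{y\in B}X_y,\qquad W(B)=\sum_{y\in B}(\var g_y)^2 .
$$
Given $B$ and a direction $i$, we put $q=q_i$ and define the {\it slices}
\begin{equation}\label{slices}
F_a=X(B\cap\{y_i=a\}),\qquad F_a^*(x)=\max_j|F_a(x+jq^{-a-1})|.
\end{equation}
Then $F_a$ is $\F_{q^a}$-measurable, $F_a^*$ is $\F_{q^{a+1}}$-measurable and $(F_a^*)^2\le qE_{q^{a+1}}F_a^2$. If the array is primitive, coprimality gives $E_{q^{a+1}}F_a=0$. So in every direction the slices are reverse martingale differences, and in particular the $X_y$ are orthogonal.

\begin{lem}\label{prim}
There are primitive functions $\phi_z$, $z\in\mathbb N_0^r$, with $f(x)=\sum_z\phi_z(u_zx)$ and $\var\phi_z\ll1/u_z$. If $|c_y|\le1$ and $c_y=0$ outside $\Delta_N$, then $g_y=\sum_zc_{y-z}\phi_z$ defines a primitive array with
$$
\sum_yc_yf(u_yx)=X(\Lambda)+o(1),\qquad W(\Lambda)\ll\sum_yc_y^2 .
$$
For $c=\one_{\Delta_N}$ we have $\E X(\Lambda)^2=\sigma_f^2N+O(L^{r-1})$. Moreover, $\sigma_f\ll\|f\|^{1/2}$.
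\end{lem}

\begin{proof}
Define $\phi_z$ by $\phi_z(u_zx)=\prod_i(E_{q_i^{z_i}}-E_{q_i^{z_i+1}})f(x)$. The right hand side has period $1/u_z$, variation $O(1)$ on $[0,1]$ and norm at most $\|f\|$, and it is annihilated by each $E_{q_iu_z}$. Its sum over $z$ telescopes to $f$, since $|E_mf|\le2/m$. This proves the first claim and gives $\sum c_yf(u_yx)=\sum_{y\in\mathbb N_0^r}g_y(u_yx)$. Terms with $y\notin\Lambda$ involve only $z$ with $\max z_i\ge L/2$, so their total is $o(1)$. The bound for $W$ is Young's inequality. For $c=\one_{\Delta_N}$,
$$
\sum_y\|g_y\|^2=\sum_{z,z'}|(\Delta_N+z)\cap(\Delta_N+z')|\int_0^1\phi_z\phi_{z'}\,dx,
$$
and the cardinality is $N+O(|z-z'|L^{r-1})$. Hence $\sigma_f=\|\sum\phi_z\|\ll\sum_z\min(\|f\|,1/u_z)\ll\|f\|^{1/2}$.
\end{proof}

\begin{lem}\label{second}
Let $X$ be any array, $B\subset\Lambda_i$, $q=q_i$ and $b\ge1$. Let $\omega(Q)$ be the largest number of $y\in B$ whose $u_y$ lie in one residue class mod $Q$. Then, at every point $x$,
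\begin{equation}\label{sieve}
\big(E_{q^b}X(B)^2\big)^{1/2}\ll b\,W(B)^{1/2}\sum_{d\mid q^b}\frac{\omega(q^b/d)^{1/2}}d,
\end{equation}
and in particular
\begin{equation}\label{sieve2}
E_{q^\ell}X(B)^2\ll\ell^2W(B).
\end{equation}
\end{lem}

\begin{proof}
Fix $x$, put $Q=q^b$ and expand $g_y(u_yx+j/Q)=\sum_h\gamma_y(h)e^{2\pi ihj/Q}$. Here $h$ runs through the nonzero integers in $(-Q/2,Q/2]$ and the value $h=Q$. We have $|\gamma_y(h)|\le\var g_y/|h|$. This follows by partial summation for $h\ne Q$, and by comparing a Riemann sum with $\int g_y=0$ for $h=Q$. Now
$$
X(B)(x+j/Q)=\sum_h\sum_{y\in B}\gamma_y(h)e^{2\pi ihu_yj/Q}.
$$
If $\gcd(h,Q)=d$, the inner sum has mean square over $j$ at most $\omega(Q/d)W(B)/h^2$. The sum of $1/|h|$ over these $h$ is $O(b/d)$, so Minkowski's inequality gives \eqref{sieve}. For $b=\ell$ we have $\omega(Q/d)\le1$ if $d\le L^r$, and $\omega(Q/d)\le L^r<d$ otherwise. Since $\sum_{d\mid q^b}d^{-1/2}\ll1$, we get \eqref{sieve2}.
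\end{proof}

Replacing $x$ by $q^ax$, we can apply such estimates to the slice $F_a$, with $E_{q^{a+b}}$ in place of $E_{q^b}$. Next we record two exponential inequalities of standard type.

\begin{lem}\label{prob}
Let $q=q_i$ and $s>0$, and let $a$ run through $[0,L)$.

{\rm(a)} Let $0\le\xi_a\le1$ be $\F_{q^a}$-measurable, $\bar\xi_a=E_{q^{a+\ell}}\xi_a$ and $0<\eta\le1$. Then
$$\PP\Big(\Big|\sum(\xi_a-\bar\xi_a)\Big|>\eta\sum\bar\xi_a+\ell s/\eta\Big)\le2e^{-s}.$$

{\rm(b)} Let $d_a$ be $\F_{q^a}$-measurable with $E_{q^{a+1}}d_a=0$. Then for $v>0$ and a constant $C=C(q)$,
$$\PP\Big(\Big|\sum d_a\Big|>C\sqrt{sv},\ \sum d_a^2\le v\Big)\le2e^{-s}.$$
\end{lem}

\begin{proof}
(a) Put $Z_a=\pm\eta(\xi_a-\bar\xi_a)-\eta^2\bar\xi_a$. From $e^t\le1+t+t^2$, $|t|\le1$, we get $E_{q^{a+\ell}}e^{Z_a}\le1$. Thus $\E\exp\sum Z_a\le1$ when $a$ runs through a residue class mod $\ell$. By convexity $\E\exp(\ell^{-1}\sum_aZ_a)\le1$, and Markov's inequality applies.

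(b) If $t_1+\dots+t_q=0$ and $C$ is large, the mean of the numbers $\exp(t_j-Ct_j^2)$ is at most $1$. Indeed, if all $|t_j|\le1/2$, they are at most $1+t_j$. Otherwise one of them is at most $e^{-C/8}$, and all are at most $e^{1/(4C)}$. Hence $\E\exp(\theta\sum d_a-C\theta^2\sum d_a^2)\le1$, and we take $\theta=\pm\sqrt{s/v}$.
\end{proof}

A {\it grid} is a product $U=U_1\times\dots\times U_r$ of arbitrary subsets of $[0,L)$. We call the $U_i$ its sides and $\max|U_i|$ its width. Inclusion between grids is meant side by side. The next lemma is a rough form of localization.

\begin{lem}\label{coarse}
Let $X$ be primitive, $B\subset\Lambda$ and $s\ge1$. Outside an event of probability $O(e^{-s})$, every grid $U$ of width at most $s$ lies in a grid $V$ of width at most $\ell^{3r}s$ such that
$$|X(B\setminus V)|\le\ell^{3r}(sW(B))^{1/2}.$$
\end{lem}

\begin{proof}
We may assume $W=W(B)>0$. Consider the slices \eqref{slices} of a fixed subset of $B$ in direction $i$. Let $s_i=\ell^{3(i-1)}s$, $T=\ell\sqrt{W/s_i}$ and $\xi_a=\min(1,(F_a^*/T)^2)$. By \eqref{sieve2}, $\sum\bar\xi_a\ll s_i$. Apply Lemma \ref{prob} to $\xi_a$ and to $d_a=F_a\one(F_a^*\le T)$, noting that $d_a^2\le T^2\xi_a$. Outside an event of probability $4e^{-s_i}$ we get $\sum\xi_a\ll\ell s_i$ and $\sum d_a\ll\ell^{1/2}s_iT$. Then $V_i=U_i\cup\{a:F_a^*>T\}$ satisfies
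$$
|V_i|\ll\ell s_i,\qquad\sum_{a\notin V_i}F_a\ll\ell^{1/2}s_iT+|U_i|T\ll\ell^2\sqrt{s_iW}.
$$
We use this for all the sets $B\cap\{y_j\in V_j\text{ for }j<i\}$, where the $V_j$ are arbitrary sets of size $O(\ell s_j)$. For $i\ge2$ there are at most $\exp(O(\ell^2s_{i-1}))\le e^{s_i/2}$ of them, so the exceptional events have total probability $O(e^{-s})$. Outside them we can choose $V_1,\dots,V_r$ in turn, and adding the $r$ estimates proves the lemma.
\end{proof}

Since $X(V)\ll|V|$, Theorem \ref{th3} follows from Lemmas \ref{prim} and \ref{coarse}, with $B=\Lambda$ and $\ell s$ in place of $s$.

For exact constants we must know that the conditional variance of a slice has the right size and is not carried by rare large values. Put $\gamma=1/(20r)$.

\begin{lem}\label{ui}
Let $X$ be primitive, $B\subset\Lambda_i$, $F=X(B)$ and $E'=E_{q_i^\ell}$. Outside an event of probability $\exp(-L^{4/5})$,
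$$
E'F^2=\E F^2+O(L^{r-1-\gamma}),\qquad E'\big[F^2\one(|F|>L^{(r-1)/2+1/10})\big]\ll L^{r-1-\gamma}.
$$
\end{lem}

\begin{proof}
We may take $i=r$ and $g_y=0$ outside $B$. For $0\le j<r$, a {\it $j$-sum} is a function $h=L^{-j/2}\sum X_y$, where $y_1,\dots,y_j$ run through $[0,L)$, the other coordinates are fixed, and $y_r=0$. Let $K_j=K_0L^{j\gamma}$, where the constant $K_0\ge1$ bounds all $|g_y|$. We show by induction that, outside the exceptional event, every $j$-sum satisfies
\begin{equation}\label{ind}
E'h^2=\E h^2+O(L^{-\gamma}),\qquad E'(|h|-K_j)_+^2\ll L^{-\gamma}.
\end{equation}
The case $j=r-1$ gives the lemma, because $h^2\one(|h|>2K)\le4(|h|-K)_+^2$. For $j=0$ the first relation compares a Riemann sum with an integral, and the second is trivial.

For $j\ge1$ write $h=L^{-1/2}\sum_{b<L}h_b$, where $h_b$ is the $(j-1)$-sum with $y_j=b$. Put $s_b=L^{-1/2}\sum_{b\le b'<L}h_{b'}$. Let $\Phi(t)=(|t|-K)_+^2$, where $K=0$ or $K=K_j$, and let
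$$d_b=L^{-1/2}E'[\Phi'(s_{b+1})h_b].$$
As the operators $E_m$ commute, the $d_b$ satisfy the hypotheses of Lemma \ref{prob}(b) in direction $j$. We claim that everywhere
\begin{equation}\label{sq}
\sum_bd_b^2\ll\ell^6/L .
\end{equation}
By \eqref{sieve2}, $E'(\sum c_bh_b)^2\ll\ell^2\sum c_b^2$ for all real $c_b$. By duality, $\sum_b(E'[gh_b])^2\ll\ell^2E'g^2$ for every function $g$. Let $\beta_e=\beta_e(b)$ be the least multiple of $2^e$ exceeding $b$. Then
$$
\Phi'(s_{b+1})=\sum_{e\ge0,\ 2^e<L}\big(\Phi'(s_{\beta_e})-\Phi'(s_{\beta_{e+1}})\big).
$$
As $b$ varies, the $e$-th term runs through $O(L/2^e)$ functions $g$. Each of them has $E'g^2\ll\ell^22^e/L$, since $\Phi'$ is Lipschitz. The $e$-th term alone would therefore give $O(\ell^4/L)$ in \eqref{sq}. There are $O(\ell)$ values of $e$, so \eqref{sq} follows from the Cauchy-Schwarz inequality.

Lemma \ref{prob}(b) with $s=L^{5/6}$ now gives $\sum d_b\ll\ell^3L^{-1/12}\ll L^{-\gamma}$. We use this $O(L^r)$ times in all, so the exceptional probability is as stated. For $K=0$ we have the identity $E'h^2=\sum d_b+L^{-1}\sum E'h_b^2$. Together with orthogonality it proves the first part of \eqref{ind}. For $K=K_j$, Taylor's formula gives
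$$
E'\Phi(h)\le\sum_bd_b+\frac1L\sum_bE'\big[h_b^2\,\one(|s_{b+1}|+L^{-1/2}|h_b|>K_j)\big].
$$
Here $h_b^2\le2K_{j-1}^2+2(|h_b|-K_{j-1})_+^2$, and by \eqref{sieve2} the indicator has $E'$-mean $O(\ell^2/K_j^2)$. So the right hand side is $O(L^{-\gamma}+\ell^2L^{-2\gamma})$, which completes the induction.
\end{proof}

From now on $X$ is the array of Lemma \ref{prim} with $c=\one_{\Delta_N}$. We assume $\lambda/\sqrt N\to\infty$ and $\lambda\ll N$, and put
$$
p=\min(\lambda^2/N,\lambda^{1/r}),\qquad T=\ell^{-7}\sqrt{N/p},\qquad v=(\sigma_f^2+\ell^{-4})N .
$$
Then $p\to\infty$, $p\ll L$ and $\lambda=\max(\sqrt{pN},p^r)$. The rate in \eqref{main} has the order of $p$. An event is {\it negligible} if its probability is $O(e^{-p\ell^2/2})$, and a grid is {\it small} if its width is at most $p\ell^{3r+18}$.

A {\it path} is a vector $t=(t_1,\dots,t_r)$ of integers in $[0,L]$ with $t_r=L$. It partitions $\Lambda$ into the grids
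$$\Omega_i=\{y\in\Lambda:\ y_j\ge t_j\text{ for }j<i,\ \ y_i<t_i\}.$$
Its {\it steps} are the pairs $\nu=(i,a)$, $0\le a<t_i$, in lexicographic order. Put $m_\nu=q_1^{t_1}\cdots q_{i-1}^{t_{i-1}}q_i^a$; the corresponding number for the next step is $q_im_\nu$. Let $F_\nu$ be the $a$-th slice of $\Omega_i$ in direction $i$, and put
$$d_\nu=F_\nu\one(F_\nu^*\le T),\qquad v_\nu=E_{q_im_\nu}d_\nu^2 .$$
On $\F_{m_\nu}$-measurable functions, $E_{q_i^bm_\nu}$ agrees with $E_{q_i^{a+b}}$. Hence the $d_\nu$ are reverse martingale differences for the single filtration $(\F_{m_\nu})$. The same holds for $\tilde d_\nu=d_\nu\one(\sum_{\nu'\ge\nu}v_{\nu'}\le v)$. If $p>L^{3/4}$ we put $\tilde d_\nu=0$ instead. The Gaussian part of $S_N$ along $t$ is
$$G_t=\sum_\nu\tilde d_\nu .$$
For $|\theta|T\le1$ let
\begin{equation}\label{psi}
\Psi=\sum_\nu\log E_{q_im_\nu}e^{\theta\tilde d_\nu}=\big(1+O(|\theta|T)\big)\frac{\theta^2}2\sum_\nu E_{q_im_\nu}\tilde d_\nu^{\,2}.
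\end{equation}
The last sum is at most $v$, and $d\QQ_t=e^{\theta G_t-\Psi}d\PP$ is a probability measure. Thus if $\theta\ge0$ and $\theta T\to0$, then for any real $w$ and any event $\mathcal E$,
\begin{equation}\label{tilt}
\PP(G_t\ge w,\ \mathcal E)\le\exp\big(-\theta w+(1+o(1))\theta^2v/2\big)\,\QQ_t(\mathcal E).
\end{equation}

\begin{lem}\label{dec}
Outside a negligible event, the following holds for all paths $t$.

{\rm(a)} If $p\le L^{3/4}$, then $\sum_\nu v_\nu=\sigma_f^2N+O(N\ell^{-5})$, and hence $\tilde d_\nu=d_\nu$ for all $\nu$.

{\rm(b)} For every grid $U$ of width at most $p\ell$ there are small grids $V^{(1)},\dots,V^{(r)}$ containing $U$ such that
$$S_N=G_t+\sum_iX(\Omega_i\cap V^{(i)})+O(\lambda\ell^{-6}).$$
\end{lem}

\begin{proof}
There are only $O(N)$ paths, so we may fix $t$ and use exceptional events of probability $N^{O(1)}e^{-p\ell^2}$.

(a) We have $T\ge L^{(r-1)/2+1/10}$ and
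$$0\le F_\nu^2-d_\nu^2\le q_iE_{q_i^{a+1}}\big[F_\nu^2\one(|F_\nu|>T)\big].$$
So Lemmas \ref{ui} and \ref{prim} give $\sum_\nu E_{q_i^{a+\ell}}v_\nu=\sigma_f^2N+O(NL^{-\gamma})$. Now apply Lemma \ref{prob}(a), for each $i$, to $\xi_a=v_{(i,a)}/T^2$ with $\eta=\ell^{-5}$ and $s=p\ell^2$.

(b) If $p>L^{3/4}$, then $\sqrt{pN}\ll L^{-1/8}p^r$, and Lemma \ref{coarse} with $B=\Lambda$, $s=p\ell^2$ suffices. Let $p\le L^{3/4}$. By \eqref{sieve2} and Lemma \ref{prob}(a), the set $V_i'=U_i\cup\{a:F^*_{(i,a)}>T\}$ has $O(\ell^2N/T^2+p\ell^3)=O(p\ell^{16})$ elements. With $B=\Omega_i\cap\{y_i\in V_i'\}$ we have
$$X(\Omega_i)=\sum_ad_{(i,a)}+X(B)+O(p\ell T),\qquad p\ell T\le\lambda\ell^{-6}.$$
There are $\exp(O(p\ell^{17}))$ possible sets $B$, so Lemma \ref{coarse} with $s=p\ell^{18}$ applies to all of them at once. It gives a small grid $V\supset U$ with
$$X(B\setminus V)\ll\ell^{3r+17}pL^{(r-1)/2}\ll\ell^{3r+17}L^{-1/8}\lambda .$$
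Take $V^{(i)}=V\cap\{y_i\in V_i'\}$, sum over $i$ and use (a).
\end{proof}

We note two consequences. First let $f$ be fixed with $\sigma_f>0$, let $p\le L^{3/4}$, and let $\theta$ be a fixed real multiple of $\sqrt{p/N}$. Since $\Psi\ge0$, the density of $\QQ_t$ has second moment at most $\E e^{2\theta G_t}\le e^{O(p)}$. So negligible events have $\QQ_t$-probability $o(1)$. By \eqref{psi} and Lemma \ref{dec}(a),
$$\E e^{\theta G_t}=\int e^\Psi d\QQ_t=\exp\big(\theta^2\sigma_f^2N/2+o(p)\big).$$
The G\"artner-Ellis theorem \cite[Theorem 2.3.6]{dz} yields
\begin{equation}\label{mdp}
\PP(G_t\ge w)=\exp\Big(-\frac{w^2}{2\sigma_f^2N}+o(p)\Big)\qquad\text{for }\ 0\le w\ll\sqrt{pN}.
\end{equation}
Secondly, put $\alpha=1/(4r)$. If $p\le L^{1/2+\alpha}$, then $p^r$ is smaller than $\sqrt{pN}$ by a power of $L$. Hence outside a negligible event
\begin{equation}\label{lowp}
S_N=G_t+O(\lambda\ell^{-6})\qquad(p\le L^{1/2+\alpha}).
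\end{equation}

For larger $p$ we have to remove the logarithms from the width of the grids and make the grids independent of the path. We do this by sampling. Let $n=\lceil L^{1/2}\rceil$ and $\delta=L^{-\alpha/8}$. A {\it test} in direction $i$ is an $n$-element subset of $\Lambda_i$. For an array $Y$ and $B\subset\Lambda_i$, let $\bar Y(B,a)$ be the mean of $Y_y$ over the translate of $B$ lying in $\{y_i=a\}$. Hoeffding's inequality for sampling without replacement \cite{hoe} shows that a random test misses the mean of a bounded function by more than $\delta$ with probability at most $2e^{-cn\delta^2}$. Therefore:

\begin{itemize}
\item[(S)] If $B'\subset\Lambda_i$, $|B'|\ge n$, and $O(L)$ uniformly bounded functions on $B'$ are given, then there is a test $B\subset B'$ on which each of them has the same mean as on $B'$, up to $\delta$.
\end{itemize}

A {\it block} is an interval $[j\ell,(j+1)\ell)$. A grid is {\it $C$-admissible} if its sides are unions of blocks and its width is at most $Cp$. The next lemma is the main result of this section.

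\begin{lem}\label{loc}
Let $p\ge L^{1/2+\alpha}$. For every fixed $A$ there is $C_A$ such that, outside an event of probability $e^{-Ap}$, there is a $C_A$-admissible grid $U^0=U^0(x)$ with
$$S_N=G_t+X(U)+o(\lambda),$$
uniformly for all paths $t$ and all small grids $U\supset U^0$.
\end{lem}

\begin{proof}
Fix $i$ and $q=q_i$. Say that a test $B$ {\it activates} a block if $|\bar X(B,a)|\ge\delta$ for some $a$ in the block. Fix $\lceil1/\delta\rceil$ tests. The event that one of them activates the $j$-th block lies in $\F_{q^{j\ell}}$. By \eqref{sieve2}, its conditional probability given $\F_{q^{(j+2)\ell}}$ is at most $\pi_0\ll\ell^3/(n\delta^3)$. Treating even and odd $j$ separately, we see that for $m\ge p/\ell$ the probability that $2m$ blocks are activated is at most
$$2\binom Lm\pi_0^m\le2(eL\pi_0/m)^m\le2L^{-\alpha m/2}.$$
The tests can be chosen in $\exp(O(\ell n/\delta))=e^{o(p)}$ ways. Hence for large $C_A$, outside an event of probability $e^{-(A+1)p}$, no $\lceil1/\delta\rceil$ tests together activate more than $C_Ap/\ell$ blocks.

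Fix such an $x$. Choose tests one after another, as long as there is one which activates more than $\delta C_Ap/\ell$ new blocks. This stops after fewer than $\lceil1/\delta\rceil$ steps. Let $U_i^0$ be the union of the blocks activated so far. Then $|U_i^0|\le C_Ap$, and for {\it every} test $B$ at most $\delta C_Ap$ indices $a\notin U_i^0$ have $|\bar X(B,a)|\ge\delta$.

Let $V$ be a small grid with $V_i\cap U_i^0=\emptyset$, and let $B'$ be its projection to $\Lambda_i$. If $|B'|<n$, then $X(V)\ll n|V_i|=o(p^r)$. Otherwise (S) shows that $|\bar X(B',a)|\le2\delta$ for all but $O(\delta p)$ indices $a\in V_i$. So $X(V)\ll\delta|B'|(|V_i|+p)=o(p^r)$.

For any small grid $V$, the set $V\setminus U^0$ is a disjoint union of $r$ grids of this kind, one for each direction. Hence $X(V\setminus U^0)=o(p^r)$. Apply this to $V=U$ and to the grids $\Omega_i\cap V^{(i)}$ which Lemma \ref{dec}(b) provides for $U^0$. Both $X(U)$ and $\sum_iX(\Omega_i\cap V^{(i)})$ then equal $X(U^0)+o(p^r)$.
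\end{proof}

\section{Proofs of Theorems 1 and 2}

The constant $\kappa$ enters the upper bound through the following isoperimetric lemma, in which the simplex is the extremal shape.

\begin{lem}\label{stair}
Let $\eps,M>0$, let $m\ge1$ be an integer, let $U$ be a grid with $m\le|U_i|\le K$ for all $i$, and let $Y_y\le M$, $y\in U$, be real numbers. Then there are sets $H_i,I_i\subset U_i$ with the following properties.

{\rm(i)} $|I_i|=m$, and all elements of $H_i$ are smaller than $\min I_i$.

{\rm(ii)} For $a\in H_i$, the mean of $Y_y$ over $I_1\times\dots\times I_{i-1}\times\{a\}\times U_{i+1}\times\dots\times U_r$ is at least $\eps$.

{\rm(iii)} With $\rho=\sum_i|H_i|\log q_i$ we have
$$\sum_{y\in U}Y_y\le\frac{M\rho^r}{r!\prod_i\log q_i}+O(\eps K^r+MmK^{r-1}).$$
\end{lem}

\begin{proof}
We use induction on $r$, reading the case $r=0$ as the hypothesis $Y\le M$. List in increasing order those $a\in U_1$ for which the mean of $Y$ over $\{a\}\times U_2\times\dots\times U_r$ is at least $\eps$. Cut the list into consecutive groups $I^{(0)},I^{(1)},\dots$ of size $m$, leaving fewer than $m$ elements over. The contribution of the indices outside these groups is at most $\eps K^r+MmK^{r-1}$. If there is no group, take all $H_i$ empty and the $I_i$ arbitrary.

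Otherwise apply the induction hypothesis, for each $j$, to the average of $Y$ over $y_1\in I^{(j)}$. Let $\rho_j$ be the resulting value of $\sum_{i\ge2}|H_i|\log q_i$. Choose $j_0$ maximizing $jm\log q_1+\rho_j$. Put $I_1=I^{(j_0)}$ and $H_1=\bigcup_{j<j_0}I^{(j)}$, and for $i\ge2$ take the sets belonging to $j_0$. Then (i) and (ii) hold, and $\rho_j\le\rho-jm\log q_1$ for all $j$. Therefore
$$
\sum_jm\rho_j^{r-1}\le\sum_jm(\rho-jm\log q_1)^{r-1}\le\frac{\rho^r}{r\log q_1}+m\rho^{r-1}.
$$
There are at most $K/m$ groups and $\rho\ll K$, so (iii) follows.
\end{proof}

Next we show that the costs of the two parts in Lemma \ref{loc} add.

\begin{lem}\label{cost}
Let $p\ge L^{1/2+\alpha}$, fix $C,M>0$, and let $Y$ be any array with $Y_y\le M$ everywhere. Let $z\ge0$, $w\in\mathbb R$ and $0\le\theta\ll\sqrt{p/N}$. The probability that $G_t\ge w$ for all paths $t$, and $Y(U)\ge z$ for some $C$-admissible grid $U$, is at most
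$$\exp\big(-\theta w+\theta^2\sigma_f^2N/2-\kappa(z/M)^{1/r}+o(p)\big).$$
If $\theta=0$, the condition on $G_t$ can be dropped.
\end{lem}

\begin{proof}
Fix a small $\eps>0$ and a large integer $b$. It suffices to prove the bound with the additional error $O(\eps^{1/r}p)+O_\eps(p\,b^{-1}\log b)$ in the exponent, where the first constant is independent of $\eps$ and $b$ and the second is independent of $b$. By \eqref{tilt} we may assume that $z$ exceeds a large multiple of $\eps p^r$.

Suppose that $Y(U)\ge z$ at the point $x$. Then all sides of $U$ have at least $m=\lceil\eps p\rceil$ elements, and Lemma \ref{stair} gives sets $H_i,I_i$ with $\rho\ge\kappa(z/M)^{1/r}-O(\eps^{1/r}p)$. From them we extract a path, tests and sequences.

The path is given by $t_i=\min I_i$ for $i<r$. Thus $H_i\subset[0,t_i)$.

To get the tests, let $B_i'=I_1\times\dots\times I_{i-1}\times\{0\}\times U_{i+1}\times\dots\times U_r$. This set has at least $(\eps p)^{r-1}$ elements, and it is covered by $O(p^{r-1}/\ell)$ segments of length $\ell$ in a direction $j\ne i$. By \eqref{order}, for $Q\mid q_i^b$ a residue class mod $Q$ contains $u_y$ for only $O(p^{r-1}/Q)$ points $y\in B_i'$. So (S) gives a test $B_i\subset B_i'$ which satisfies, in the notation of Lemma \ref{second},
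\begin{equation}\label{bal}
B_i\subset\{y_j\ge t_j\text{ for }j<i\},\qquad\omega(Q)\ll_\eps n/Q\quad\text{for all }Q\mid q_i^b,
\end{equation}
and for which the event $\mathcal A_{i,a}=\{\bar Y(B_i,a)\ge\eps/2\}$ occurs for all $a\in H_i$.

Finally, we keep every $b$-th element of $H_i$, ignoring directions with $H_i=\emptyset$. This gives a sequence $a_0<\dots<a_{h_i}$ in $[0,t_i)$ with gaps at least $b$, where $h_i\le Cp/b$ and
\begin{equation}\label{hsum}
\sum_ibh_i\log q_i\ge\kappa(z/M)^{1/r}-O(\eps^{1/r}p)-O(b).
\end{equation}
Call a gap short if it is less than $\ell$, and long otherwise. The ends of a short gap lie in the same block or in adjacent blocks, so the whole gap lies in $U_i$. Hence the short gaps have total length at most $Cp$.

We now forget $U$ and take a union bound over all paths, tests and sequences with the properties just listed. Fix one such choice. By \eqref{bal}, $\mathcal A_{i,a}\in\F_{m_{(i,a)}}$. By Lemma \ref{second} and Chebyshev's inequality, its conditional probabilities given $\F_{m_{(i,a+b)}}$ and given $\F_{m_{(i,a+\ell)}}$ are at most
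$$\pi_i=C_\eps b^2q_i^{-b}\qquad\text{and}\qquad\pi'=C_\eps\ell^2/n,$$
respectively. After doubling $C_\eps$, the same bounds hold under $\QQ_t$, provided that $a+b$, respectively $a+\ell$, is less than $t_i$. Indeed, the conditional density is then a product of at most $\ell$ factors, each at most $e^{2\theta T}$, and $\ell\theta T\to0$.

Condition successively along the path, omitting the last event in each direction. If the $i$-th sequence has $\beta_i$ long gaps, we find that all the events occur with $\QQ_t$-probability at most $\prod_i\pi_i^{h_i}(\pi'/\pi_i)^{\beta_i}$.

A sequence with $h$ gaps, $\beta$ of them long, is determined by $a_0$, the pattern of short and long gaps, the lengths of the short gaps and the right ends of the long gaps. So the number of such sequences is at most
$$L\,2^h\binom{\lfloor Cp\rfloor}{h-\beta}\binom L\beta\le\exp\big(O(p\,b^{-1}\log b)\big)\binom L\beta .$$
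The decisive point is that the long gaps pay for their own positions:
$$\sum_\beta\binom L\beta(\pi'/\pi_i)^\beta\le\exp(L\pi'/\pi_i)=e^{o(p)},$$
because $L\ell^2/n=o(p)$. The path, the tests and the numbers $h_i$ can be chosen in $\exp(O(n\ell))=e^{o(p)}$ ways. Moreover,
$$\prod_i\pi_i^{h_i}\le\exp\Big(-\sum_ibh_i\log q_i+O_\eps(p\,b^{-1}\log b)\Big).$$
The lemma now follows from \eqref{hsum} and \eqref{tilt}.
\end{proof}

To bring in $M_f$, we replace $f$ by an average $\bar f$ of finitely many of the dilates $f(u_zx)$. If $f$ is continuous and $M>M_f$, there is such an average with $\bar f\le M$ everywhere. For otherwise the averages over the cubes $z\in[0,j)^r$ would exceed $M$ at some points $x_j$, and a weak limit of the corresponding empirical measures would be an invariant measure with $\int f\,d\mu\ge M$.

Fix the dilations defining $\bar f$. Let $Y_y=\bar f(u_yx)$ for $y\in\Delta_N$, and $Y_y=0$ otherwise. For every $C$-admissible $U$ and every $m\le N$ with $m\ll p^r$ we have
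\begin{equation}\label{xy}
X(U)=Y(U)+o(p^r),\qquad S_m=Y(\Delta_m)+o(p^r).
\end{equation}
Indeed, each of the sets $B=U$, $U\cap\Delta_N$, $\Delta_m$ is a union of $O(p^r/\ell)$ segments in any given coordinate direction, so $|B\,\triangle\,(B+z)|\ll|z|p^r/\ell$. This allows us to replace $\bar f$ by $f$. Further, $X(U)=\sum_z\sum_{y\in U}c_{y-z}\phi_z(u_yx)$, while $\sum_{y\in U\cap\Delta_N}f(u_yx)$ is the same expression with $y\in U+z$. Since $\sum_z|z|\sup|\phi_z|\ll1$, we get \eqref{xy}.

\medskip\noindent
{\bf The upper bound.} Fix $\sigma,M>0$ and suppose that $\sigma_f\le\sigma$ and $\bar f\le M$; continuity is not needed here. Let $R$ be the rate in \eqref{main} formed with $\sigma$ and $M$. We show, uniformly in such $f$, that
\begin{equation}\label{upper}
\PP(S_N\ge\lambda)\le\exp(-R(\lambda)+o(p)).
\end{equation}
For $p\le L^{1/2+\alpha}$ this follows from \eqref{lowp} and \eqref{tilt} with $\theta=\lambda/(\sigma^2N)$.

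For larger $p$ fix a large $A$ and a small $\eps$ with $1/\eps\in\mathbb N$. By Lemma \ref{loc} and \eqref{xy}, outside an event of probability $e^{-Ap}$ the inequality $S_N\ge\lambda$ implies $G_t+Y(U^0)\ge(1-\eps)\lambda$ for all $t$. The case $Y(U^0)\ge\lambda$ is covered by Lemma \ref{cost} with $\theta=0$. In the other case there is a multiple $z\in[0,\lambda)$ of $\eps\lambda$ such that $G_t\ge w:=(1-2\eps)\lambda-z$ for all $t$ and $Y(U)\ge z$, where $U=U^0$ or $U=\emptyset$. Apply Lemma \ref{cost} with
$$\theta=\min\big(w_+/(\sigma^2N),\ \sqrt{2Ap/(\sigma^2N)}\,\big),$$
so that $\theta w-\theta^2\sigma^2N/2\ge\min(w_+^2/(2\sigma^2N),Ap)$. Summing over $z$ we get
$$\PP(S_N\ge\lambda)\le\exp\big(-\min\{R((1-2\eps)\lambda),Ap\}+o(p)\big).$$
Since $R((1-2\eps)\lambda)\ge(1-2\eps)^2R(\lambda)$ and $R(\lambda)\asymp p$, this proves \eqref{upper}. Letting $M\downarrow M_f$ we get the upper bound for the probability in Theorem \ref{th1}.

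\medskip\noindent
{\bf The lower bound.} Now $f$ is fixed. Let $z$ attain the minimum in \eqref{main} and put $w=\lambda-z$. Then $z\ll p^r$ and $w\ll\sqrt{pN}$. Let $G=G_t$ for $t=(L,\dots,L)$. We may pass to subsequences.

If $p^r=o(\lambda)$, then by \eqref{lowp} and Lemma \ref{loc} we have $S_N=G+o(\lambda)$ outside an event of probability $e^{-Ap}$, for any fixed $A$. So \eqref{mdp} gives
\begin{equation}\label{gauss}
-\log\PP(S_N\ge\lambda)\sim\lambda^2/(2\sigma_f^2N),
\end{equation}
which is \eqref{main} in this case. Note that \eqref{gauss} requires only \eqref{fcond} and $\sigma_f>0$.

It remains to treat $\lambda\asymp p^r$. Then $p\ge L^{1/2+\alpha}$. Either $\sqrt{pN}\asymp\lambda$, in which case $p\le L^{3/4}$, or $\sqrt{pN}=o(\lambda)$, in which case we replace $w$ by $0$. Fix a small $\eps>0$ and put $z'=z+\eps p^r$ and $m=\lceil z'/M_f\rceil$. Then $m\le N$, $m\asymp p^r$ and $w+z'=\lambda+(\eps+o(1))p^r$.

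Integrating $S_m$ against a maximizing invariant measure, we find a point $x_0$ with $S_m(x_0)\ge z'$. Let $\tau$ be the least integer with $q_1^\tau\ge mn_m$, and let $J$ be the interval $[jq_1^{-\tau},(j+1)q_1^{-\tau})$ containing $x_0$. By the continuity of $f$ and \eqref{kappa},
$$S_m\ge z'-o(p^r)\ \text{ on }J,\qquad|J|=\exp\big(-\kappa(z'/M_f)^{1/r}+o(p)\big).$$
Up to an error of at most $\tau T=o(\sqrt{pN})$, the variable $G$ is $\F_{q_1^\tau}$-measurable, and this $\sigma$-field is independent of $J$. Hence by \eqref{mdp} the event $\mathcal H=J\cap\{G\ge w\}$ satisfies
\begin{equation}\label{H}
\PP(\mathcal H)\ge\exp\Big(-\frac{w^2}{2\sigma_f^2N}-\kappa\Big(\frac{z'}{M_f}\Big)^{1/r}+o(p)\Big).
\end{equation}
(If $p>L^{3/4}$, then $G=w=0$ and $\mathcal H=J$.)

We have to rule out that the remaining terms cancel the gain on $\mathcal H$. Take $A$ so large that $e^{-Ap}=o(\PP(\mathcal H))$. Take $M$ slightly larger than $M_f$, and $\bar f\le M$. Suppose that $x\in\mathcal H$ is not exceptional in Lemma \ref{loc} and that $S_N<\lambda$. Enlarge $U^0$ to a $C$-admissible grid $U$ containing $\Delta_m$, with $C$ independent of $x$ and $N$. Lemma \ref{loc} and \eqref{xy} give
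$$G_t\ge w-o(\lambda)\ \text{ for all }t,\qquad Y(\Delta_m)\ge z'-o(p^r),\qquad Y(U\setminus\Delta_m)\le-\eps p^r/2 .$$
Let $Y'$ be the array obtained from $Y$ by multiplying the terms outside $\Delta_m$ by $-M_f/2$. Since $|\bar f|\le2$, we still have $Y_y'\le M$, while $Y'(U)\ge z'+\eps M_fp^r/5$. By Lemma \ref{cost} with $\theta=w/(\sigma_f^2N)$, the set of such $x$ has measure at most
$$\exp\Big(-\frac{w^2}{2\sigma_f^2N}-\kappa\Big(\frac{z'+\eps M_fp^r/5}M\Big)^{1/r}+o(p)\Big).$$
This is $o(\PP(\mathcal H))$ if $M$ is close enough to $M_f$. Thus $\PP(S_N\ge\lambda)\ge\PP(\mathcal H)/2$. Letting $\eps\to0$ in \eqref{H} completes the proof of Theorem \ref{th1}.

\medskip\noindent
{\bf Proof of Theorem \ref{th2}.} We have $ND_N=\sup_J|S_N(f_J)|$, where $S_N(g)=\sum_{k\le N}g(n_kx)$. In the first case of the theorem, the lower bound for the probability follows from \eqref{gauss} for $f=f_J$. In the second case let $\varphi$ be a narrow periodic tent function with $\varphi(0)=1$, and let $f=\varphi-\int\varphi$. Its Fourier coefficients are nonnegative, so $\sigma_f>0$, and $M_f=1-\int\varphi$ is as close to $1$ as we wish. As $-f$ is an average of functions $f_J$, we have $|S_N(f)|\le ND_N$ (and also $\Sigma>0$). So the lower bound follows from Theorem \ref{th1}.

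For the upper bounds, let $2^{j_1}\asymp N$. Restricting the endpoints of $J$ to multiples of $2^{-j_1}$ changes $ND_N$ by $O(1)$. If $p\ge L^{1/2+\alpha}$, we sum \eqref{upper} over the $O(N^2)$ functions $\pm f_J$, with $\bar f=f$, $\sigma=\Sigma$ and $M=1$.

If $p\le L^{1/2+\alpha}$, we use dyadic chaining. Fix $A\ge1$ and $j_0$. For a dyadic interval $J$ of length $2^{-j}$, $j\le j_1$, Lemma \ref{prim} gives $v\ll(2^{-j/2}+\ell^{-4})N$. Use \eqref{lowp} and \eqref{tilt} for $\pm f_J$ with $\theta=\sqrt{(Ap+j)/v}$, noting that $\theta T\to0$. Outside an event of probability $O(e^{-Ap})$, all these intervals satisfy
$$|S_N(f_J)|\le2\sqrt{(Ap+j)v}+O(\lambda\ell^{-6}).$$
Every interval under consideration is a disjoint union of one with endpoints in $2^{-j_0}\mathbb Z$ and at most two dyadic intervals of each length $2^{-j}$, $j_0<j\le j_1$. The latter contribute $O(\sqrt A\,2^{-j_0/5}\lambda)+o(\lambda)$. To the finitely many former ones we apply \eqref{upper}. Taking first $A$ and then $j_0$ large finishes the proof.

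\medskip\noindent
{\bf Proof of the Corollary.} For $f(x)=\cos2\pi x$ we have $\mathcal N(N,s)=\E(2S_N)^s$, $\sigma_f^2=1/2$ and $M_f=1$. Put
$$\mathcal M(s)=\sup_\lambda\lambda e^{-R_N(\lambda)/s}=\sup_{w,z\ge0}\,(w+z)\exp\Big(-\frac{w^2}{sN}-\frac{\kappa z^{1/r}}s\Big).$$
This lies between the maximum and the sum of the numbers $\sqrt{sN/(2e)}$ and $(rs/(e\kappa))^r$, which come from $w=\sqrt{sN/2}$ and from $z=(rs/\kappa)^r$. In each case of the Corollary one of them dominates. The lower bound follows from $\E S_N^s\ge\lambda^s\PP(S_N\ge\lambda)$ and Theorem \ref{th1}, with $\lambda$ equal to this $w$ or $z$.

Conversely, \eqref{upper} applies to $\pm f$ with $M=1$. So for every $\eps>0$ there is $K$ such that $\PP(|S_N|\ge\lambda)\le e^{-(1-\eps)R_N(\lambda)}$ for $K\sqrt N\le\lambda\le N$ and large $N$. Hence
$$\E S_N^s\le(K\sqrt N)^s+s\,\mathcal M\Big(\frac s{1-2\eps}\Big)^s\int_{\sqrt N}^Ne^{-\eps R_N(\lambda)}\frac{d\lambda}\lambda .$$
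The integral is bounded, because $R_N(\lambda)\asymp\min(\lambda^2/N,\lambda^{1/r})$. Taking $s$-th roots and letting $\eps\to0$ proves the Corollary.

\begin{thebibliography}{99}

\bibitem{abt} C. Aistleitner, I. Berkes and R. F. Tichy, On permutations of Hardy-Littlewood-P\'olya sequences. Trans. Amer. Math. Soc. 363 (2011), 6219--6244.

\bibitem{afhm} C. Aistleitner, L. Fr\"uhwirth, M. Hauke and M. Manskova, Moment generating functions and moderate deviation principles for lacunary trigonometric sums. arXiv:2502.20930.

\bibitem{agkpr} C. Aistleitner, N. Gantert, Z. Kabluchko, J. Prochno and K. Ramanan, Large deviation principles for lacunary sums. Trans. Amer. Math. Soc. 376 (2023), 507--553.

\bibitem{bklp} F. Brosset, T. Klein, A. Lagnoux and P. Petit, Large deviations at the transition for sums of Weibull-like random variables. arXiv:2007.08164.

\bibitem{dz} A. Dembo and O. Zeitouni, Large deviations techniques and applications, 2nd ed. Springer, 1998.

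\bibitem{eg} M. El Machkouri and D. Giraudo, Orthomartingale-coboundary decomposition for stationary random fields. arXiv:1410.3062.

\bibitem{fqq} A. Fan, H. Queff\'elec and M. Queff\'elec, The Furstenberg set and its random version. arXiv:2104.08944.

\bibitem{fn} K. Fukuyama and K. Nakata, A metric discrepancy result for the Hardy-Littlewood-P\'olya sequences. Monatsh. Math. 160 (2010), 41--49.

\bibitem{fp} K. Fukuyama and B. Petit, Le th\'eor\`eme limite central pour les suites de R. C. Baker. Ergodic Theory Dynam. Systems 21 (2001), 479--492.

\bibitem{gi} D. Giraudo, An exponential inequality for orthomartingale difference random fields and some applications. arXiv:2106.13128.

\bibitem{gv} R. F. Gundy and N. Th. Varopoulos, A martingale that occurs in harmonic analysis. Ark. Mat. 14 (1976), 179--187.

\bibitem{hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. 58 (1963), 13--30.

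\bibitem{ho} B. Host, Nombres normaux, entropie, translations. Israel J. Math. 91 (1995), 419--428.

\bibitem{mar} J. M. Marstrand, On Khinchin's conjecture about strong uniform distribution. Proc. London Math. Soc. 21 (1970), 540--556.

\bibitem{nag} A. V. Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold I, II. Theory Probab. Appl. 14 (1969), 51--64, 193--208.

\bibitem{na} R. Nair, On strong uniform distribution. Acta Arith. 56 (1990), 183--193.

\bibitem{ph} W. Philipp, Empirical distribution functions and strong approximation theorems for dependent random variables. A problem of Baker in probabilistic number theory. Trans. Amer. Math. Soc. 345 (1994), 705--727.

\bibitem{ru} D. J. Rudolph, $\times2$ and $\times3$ invariant measures and entropy. Ergodic Theory Dynam. Systems 10 (1990), 395--406.

\bibitem{us} S. Usuki, $\times a$ and $\times b$ empirical measures, the irregular set and entropy. arXiv:2205.06605.

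\bibitem{yu} K. Yu, $p$-adic logarithmic forms and group varieties III. Forum Math. 19 (2007), 187--280.

\end{thebibliography}

\end{document}
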